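\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\argmin}{argmin}
\newcommand{\X}{\mathcal{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fq}{\mathfrak{q}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{When Is Maximum Likelihood the Best Equivariant Estimator of a Fr\'echet Mean?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a location model on a homogeneous Riemannian manifold, the minimum risk equivariant estimator (MRE) of the Fr\'echet mean is never worse than the maximum likelihood estimator (MLE) or the sample Fr\'echet mean. We determine when it is strictly better. We first show that if the MLE in a smooth location model is an MRE for infinitely many sample sizes, then the model is an exponential family. We then classify the exponential families that are radial, meaning that the density is a function of the distance $d$ to the mean. In dimension at least two they exist only on Euclidean spaces, rank one symmetric spaces and Damek--Ricci spaces, and after rescaling their log-densities are polynomials in $d^2$, $\cos d$ or $\cosh d$. A dichotomy for all regular radial models follows. In five classical families the MLE is the MRE at every sample size, and in every other family it is inadmissible at all large sample sizes. The sample Fr\'echet mean is inadmissible at all large sample sizes unless the model is Gaussian on a Euclidean space.
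\end{abstract}

\section{Introduction}

Directions, axes, shapes, subspaces and covariance matrices take values in Riemannian manifolds. The location of a distribution $P$ on such a manifold $(\X,d)$ is usually summarized by its Fr\'echet mean,
\[
EP=\argmin_{y\in\X}\int d(x,y)^2P(dx).
\]
The simplest parametric models for such data are the \textit{radial} models, which have densities
\begin{equation}\label{radial}
p(x|\mu)=\exp\big(-\phi(d(x,\mu))\big),\qquad \mu\in\X,
\end{equation}
with $\phi$ increasing. They include the von Mises--Fisher and Watson distributions \cite{MJ}, the hyperboloid distribution \cite{Jensen} and the Riemannian Gaussian distribution \cite{Pennec}. Rates of convergence for the MLE in general radial models are given in \cite{Chen}.

McCormack and Hoff \cite{MH} extended Pitman's estimator \cite{Pitman} to homogeneous manifolds. They showed that the best isometrically equivariant estimator of $EP$ is a posterior Fr\'echet mean under the right Haar prior. Its risk is at most that of the MLE and of the sample Fr\'echet mean. However, in each of their closed form examples the MRE is equal to the MLE. These examples are exponential families related to the von Mises--Fisher distribution, and McCormack and Hoff propose looking for further tractable exponential families. Two questions arise. When is the MRE a strict improvement? Which manifolds carry an analogue of the von Mises--Fisher family?

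On the real line, questions of this kind have classical answers. The sample mean of three or more observations is admissible for a location parameter only under normality \cite{KLR}, and the location families that are exponential were found by Dynkin and Ferguson \cite{Dynkin,Ferguson}. On a homogeneous space, invariant exponential families can be built from group representations \cite{BBJJ,TY}, but this does not tell us when the density is a function of distance alone. Geometrically, the problem is to decide when a function of $d(x,y)$ is a kernel of finite rank. Positive semidefinite kernels of this type correspond to the helical immersions of \cite{Sakamoto}. A log-likelihood need not be semidefinite, as the hyperboloid distribution shows.

This article answers both questions for radial models on all homogeneous manifolds of dimension at least two, with no assumption on curvature. The two questions are linked by a result that also covers non-radial models: the MLE can be an MRE for infinitely many sample sizes only in an exponential family. The manifolds that carry a radial exponential family turn out to be the two-point homogeneous spaces together with one infinite class of non-symmetric spaces, those of Damek and Ricci \cite{DR}. Apart from the real projective spaces, this is Heber's list of simply connected homogeneous harmonic manifolds \cite{Heber}. We assume neither harmonicity nor the Einstein condition on which his proof rests.

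The article is organized as follows. Section \ref{SecPrelim} collects geometric facts. Section \ref{SecLocation} shows that optimality of the MLE forces an exponential family (Theorem \ref{ThmExp}). Section \ref{SecRadial} classifies the radial exponential families (Theorem \ref{ThmClass}), lists the radial models in which the MLE or the sample Fr\'echet mean is an MRE (Theorem \ref{ThmMain}), and gives applications. The longer proofs are in the Appendix.

\section{Mathematical Preliminaries}\label{SecPrelim}

Throughout, $\X$ is a connected homogeneous Riemannian manifold of dimension $k\ge2$ with a base point $o$. Densities are taken with respect to the volume measure. The \textit{cut distance} of a unit tangent vector is the time, possibly infinite, at which its geodesic stops minimizing. It is a continuous function on the unit tangent bundle. The cut locus $\mathrm{Cut}(y)$ of a point $y$ is a closed null set, and the points joined to $y$ by two minimizing geodesics are dense in it \cite{Bishop}. If the cut distance is a finite constant, then $\X$ is called a Blaschke manifold. A homogeneous Blaschke manifold is, up to scale, a round sphere or a projective space with its standard metric \cite[Chapter 7]{Besse}.

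The \textit{rank one symmetric spaces} are the spheres and the projective and hyperbolic spaces over the reals, complex numbers, quaternions and octonions. Together with $\R^k$ they are the two-point homogeneous spaces. We scale spheres to have diameter $\pi$, projective spaces to have diameter $\pi/2$, and hyperbolic spaces to have largest sectional curvature $-1$. Projective and hyperbolic lines are counted as spheres and real hyperbolic spaces. In a non-real projective space, any geodesic and any point lie in a totally geodesic complex projective plane, which contains totally geodesic surfaces of curvature $1$ and of curvature $4$. The same holds in the hyperbolic case with curvatures $-1$ and $-4$.

Let $\fn=\fv\oplus\fz$ be an orthogonal decomposition of a Lie algebra with an inner product, where $\fz\neq0$ is central and $[\fv,\fv]\subset\fz$. For $Z\in\fz$ define $J_Z:\fv\to\fv$ by $\langle J_ZX,Y\rangle=\langle Z,[X,Y]\rangle$. Adjoin a unit vector $H\perp\fn$ with $[H,X+Z]=X/2+Z$. If $J_Z^2=-|Z|^2I$ for all $Z$, the resulting simply connected group $S$, with its left invariant metric, is a \textit{Damek--Ricci space}. We allow $\fv=0$, which gives real hyperbolic space. The distance $r$ from the identity to $\exp(X+Z)\exp(\rho H)$ satisfies
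\begin{equation}\label{DRdist}
\cosh^2(r/2)=\frac{(1+e^\rho+|X|^2/4)^2+|Z|^2}{4e^\rho},
\end{equation}
see \cite[(2.18)]{ADY}. The symmetric Damek--Ricci spaces are the hyperbolic spaces, up to scale. For all others, $S$ is a closed normal subgroup of the isometry group \cite{Damek,BTV}. As $S$ is not unimodular, neither is the isometry group in that case.

A kernel $K$ on $\X\times\X$ has \textit{finite rank} if the functions $K(x,\cdot)$ span a finite dimensional space. A family of positive continuous densities $p(x|\mu)$ is an exponential family, possibly curved, exactly when $\log p$ has finite rank.

\section{Optimality of the MLE in Location Models}\label{SecLocation}

\subsection{The Estimation Problem}

Let $G$ be a closed group of isometries acting transitively on $\X$. A \textit{location model} is a family of densities $p(x|\mu)=\exp(-K(x,\mu))$, $\mu\in\X$, with $K(gx,g\mu)=K(x,\mu)$ for $g\in G$ and $E_\mu\, d(X,\mu)^2<\infty$. The problem is to estimate $\mu$ from $n$ i.i.d.\ observations under the loss $d(\delta,\mu)^2$. We consider two classes of models.
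\begin{itemize}
\item In a \textit{smooth} model, $K$ is smooth. Moreover, for some $x_0$ the function $K(x_0,\cdot)$ has compact sublevel sets and has $o$ as its only minimizer, with a positive definite Hessian there.
\item A \textit{regular radial} model has the form \eqref{radial}, where $\phi$ extends to a smooth even function on $\R$, $\phi''(0)>0$, and $\phi'>0$ on $(0,\diam\X)$. Here $G$ is the full isometry group and we put $x_0=o$.
\end{itemize}
A regular radial density may fail to be smooth at the cut locus, so the Riemannian Gaussian on a compact manifold is included. Its Fr\'echet mean is $\mu$. Indeed, balls of equal radius have equal volume, so a ball centered at $y\ne\mu$ has at most the probability of the corresponding ball centered at $\mu$, with strict inequality for small radii.

The right Haar measure of $G$ induces a prior $\chi(\mu)\mathrm{vol}(d\mu)$, where $\chi>0$ is smooth and $\chi(g\mu)/\chi(\mu)$ depends only on $g$. The function $\chi$ is constant exactly when $G$ is unimodular. For a sample $x\in\X^n$, let $\pi_x$ be the posterior and put
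\[
B_x(y)=\int d(y,\mu)^2\pi_x(d\mu),\qquad \nabla B_x(y)=-2\int\log_y(\mu)\,\pi_x(d\mu).
\]
For $n=1$ the substitution $g\mapsto g^{-1}$ shows that $\pi_x$ is proper with a finite second moment. The same follows for all $n$ because $p$ is bounded. The gradient is continuous in $(x,y)$, since cut loci are null. By the risk decomposition in \cite[Section 3.3]{MH}, an equivariant estimator $\delta$ has the constant risk
\begin{equation}\label{risk}
R(\delta)=E\,B_X(\delta(X)).
\end{equation}
By the MLE or the sample Fr\'echet mean we mean any measurable equivariant selection, defined off an invariant null set. We call an equivariant estimator \textit{improvable} if another equivariant estimator has strictly smaller risk. An improvable estimator is inadmissible and is not an MRE.

\begin{lemma}\label{LemCrit}
If the MLE is not improvable at sample size $n$, then
\begin{equation}
\text{every $x\in\X^n$ has a maximizer $y$ of the likelihood with $\nabla B_x(y)=0$.}\tag{$C_n$}
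\end{equation}
The analogous statement holds for the sample Fr\'echet mean.
\end{lemma}
\begin{proof}
The risk of the estimator $\delta$ is finite, because that of $X_1$ is. Wherever $\nabla B_x(\delta)\ne0$, replace $\delta$ by $\exp_\delta(-2^{-j}\nabla B_x(\delta))$, with $j\ge0$ the first integer that lowers $B_x$. The new estimator is equivariant, so \eqref{risk} forces $\nabla B_x(\delta(x))=0$ for almost every $x$. Any sample is a limit of such samples. The corresponding estimates are bounded, and any limit point of them has the required properties.
\end{proof}

\subsection{An Identity for the Log-likelihood}

Put $\mathcal U=\X$ for a smooth model and $\mathcal U=\X\setminus\mathrm{Cut}(o)$ for a regular radial model. Let $V$ be the span of the functions $K(x,\cdot)$, $x\in\mathcal U$. In this subsection $\nabla u$, $\nabla^2u$ and $\nabla^3u$ denote derivatives at $o$ in normal coordinates. For a symmetric matrix $M$, let $\nabla^3u[M]$ be the vector representing $v\mapsto\tr\big(M\,\nabla^3u(v,\cdot,\cdot)\big)$. Finally, put $V_0=\{u\in V:\nabla u=0\}$.

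The next lemma is a form of the moment matching condition of \cite{GL}. What matters here is that it holds for a large set of empirical distributions, and not only in expectation under the model.

\begin{lemma}\label{LemLaplace}
Suppose that $(C_n)$ holds for infinitely many $n$. Let $\ell=\sum_iw_iK(x_i,\cdot)$, with $x_i\in\mathcal U$ and $w_i>0$, have $o$ as its only minimizer, with $\nabla^2\ell$ positive definite. Then
\begin{equation}\label{match}
\nabla^3\ell\big[(\nabla^2\ell)^{-1}\big]=2\nabla\log\chi.
\end{equation}
\end{lemma}
\begin{proof}
We may assume that $\sum_iw_i=1$. Take a sample $x$ that contains $n_i$ copies of $x_i$, where $n_i/n\to w_i$. For large $n$ its MLE $\delta_n$ is unique, and $\delta_n\to o$. The complement of any fixed ball about $o$ makes an exponentially small contribution to the posterior and to its first moment. In normal coordinates $y$ at $\delta_n$ the volume density is $1+O(|y|^2)$, so Laplace's method gives
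\[
n\int\log_{\delta_n}(\mu)\,\pi_x(d\mu)\longrightarrow(\nabla^2\ell)^{-1}\Big(\nabla\log\chi-\tfrac12\nabla^3\ell\big[(\nabla^2\ell)^{-1}\big]\Big).
\]
The left side vanishes for infinitely many $n$.
\end{proof}

\begin{lemma}\label{LemJet}
Suppose that $(C_n)$ holds for infinitely many $n$. If $u\in V_0$ and $\nabla^2u=0$, then $\nabla^3u=0$.
\end{lemma}
\begin{proof}
The convex cone generated by the vectors $\nabla K(x,\cdot)$, $x\in\mathcal U$, is a linear subspace. This is clear for a radial model. If it failed for a smooth model, some $v$ would satisfy $\langle\nabla K(x,\cdot),v\rangle\ge0$ for all $x$, strictly for some $x$. Choose $Y$ in the Lie algebra of $G$ whose vector field has $Y(o)=v$. By invariance, $p(x|\exp(tY)o)$ would be nonincreasing in $t$ for every $x$, and nonconstant for an open set of $x$. This is impossible, since it integrates to one.

Hence any finite subset of $\mathcal U$ can be enlarged to a set $\{x_0,x_1,\dots\}$ for which some $\sum_iw_iK(x_i,\cdot)$ with all $w_i>0$ lies in $V_0$. After $w_0$ is increased sufficiently, Lemma \ref{LemLaplace} applies to this function and to all nearby combinations that lie in $V_0$. Multiplied by $\det\nabla^2\ell$, equation \eqref{match} is polynomial in the weights. It therefore holds for every $\ell\in V_0$ with an invertible Hessian.

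Let $M=\nabla^2K(x_0,\cdot)$ and $\tilde u\in V_0$. Apply \eqref{match} to $K(x_0,\cdot)+s\tilde u$ and to $K(x_0,\cdot)+s\tilde u+u$, subtract, and differentiate at $s=0$. This gives
\begin{equation}\label{polar}
\nabla^3u\big[M^{-1}(\nabla^2\tilde u)M^{-1}\big]=0.
\end{equation}
Fix a tangent vector $v=Y(o)$. For small $t$ the function $u\circ\exp(tY)$ lies in $V$. The second order Taylor polynomials at $o$ of elements of $V$ form a finite dimensional, hence closed, space. This space therefore contains the Taylor polynomial of $Yu$, which has gradient zero and Hessian $T=\nabla^3u(v,\cdot,\cdot)$. Pairing \eqref{polar} with $v$ now yields $\tr(M^{-1}TM^{-1}T)=0$, so $T=0$.
\end{proof}

Thus the third derivatives of a log-likelihood are determined by its first and second derivatives. This leaves room for only a finite dimensional space of log-likelihoods.

\begin{theorem}\label{ThmExp}
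In a smooth location model, either the MLE is improvable for all sufficiently large $n$, or the model is an exponential family with a sufficient statistic of dimension at most $k(k+3)/2$.
\end{theorem}
\begin{proof}
If the first alternative fails, then $(C_n)$ holds infinitely often. Write $j(u)=(\nabla u,\nabla^2u)$. By Lemma \ref{LemJet}, $j(u)=0$ implies $j(Yu)=0$ for $u\in V$. Hence $j(Yu)=L_Yj(u)$ for some matrix $L_Y$. Since $V$ is $G$-invariant, $u_t=u\circ\exp(tY)$ satisfies $\frac{d}{dt}j(u_t)=L_Yj(u_t)$. The kernel of $j$ is therefore invariant under the identity component of $G$, which is transitive, so the kernel consists of constants. It follows that $K(x,\mu)=t_0(x)+\sum_{i=1}^Nt_i(x)\eta_i(\mu)$ with $N\le k+k(k+1)/2$.
\end{proof}

\section{Radial Models}\label{SecRadial}

\subsection{Radial Exponential Families}

Theorem \ref{ThmExp} leads to the problem of finding the radial exponential families. Its solution requires neither smoothness nor monotonicity of the density.

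\begin{theorem}\label{ThmClass}
Let $\X$ be a connected homogeneous Riemannian manifold of dimension at least two, and let $f$ be continuous and nonconstant on the range of $d$. The kernel $f(d(x,y))$ has finite rank if and only if, after rescaling the metric, one of the following holds:
\begin{enumerate}
\item[(i)] $\X$ is Euclidean and $f(r)$ is a polynomial in $r^2$;
\item[(ii)] $\X$ is a sphere and $f(r)$ is a polynomial in $\cos r$;
\item[(iii)] $\X$ is a projective space and $f(r)$ is a polynomial in $\cos2r$;
\item[(iv)] $\X$ is a Damek--Ricci space, scaled as in \eqref{DRdist}, and $f(r)$ is a polynomial in $\cosh r$.
\end{enumerate}
In particular, a non-uniform model \eqref{radial} with $\phi$ continuous is an exponential family if and only if $(\X,\phi)$ is on this list.
\end{theorem}

The proof is in the Appendix. Its main part concerns noncompact spaces, where the kernel gives a linear representation of the isometry group. This reduces the problem to a solvable group with a left invariant metric. We then continue geodesics to complex time. Finite rank confines the distances between complex conjugate points to a discrete set, and this produces totally geodesic hyperbolic planes. The restriction of the kernel to neighborhoods of these planes determines the group.

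\subsection{Comparison of the MRE, MLE and Sample Fr\'echet Mean}

We call a radial model \textit{classical} if, after rescaling the metric, it appears in Table \ref{TabClassical}.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}
\hline
Family & $\X$ & $\phi(r)$\\
\hline\hline
Gaussian & $\R^k$ & $\kappa r^2$\\
von Mises--Fisher & sphere & $-\kappa\cos r$\\
Watson & any projective space & $-\kappa\cos2r$\\
Hyperboloid & real hyperbolic space & $\kappa\cosh r$\\
Hyperbolic Watson & any hyperbolic space & $\kappa\cosh2r$\\
\hline
\end{tabular}
\caption{The classical models, with $\kappa>0$ and $\phi$ given up to an additive constant.}
\label{TabClassical}
\end{table}

\begin{theorem}\label{ThmMain}
Consider a regular radial model on a connected homogeneous Riemannian manifold of dimension at least two.
\begin{enumerate}
\item[(a)] If the model is classical, then for every sample the maximizers of the likelihood are exactly the minimizers of $B_x$. Hence the MLE is the MRE for every $n$.
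\item[(b)] If the model is not classical, then the MLE is improvable, and so inadmissible, for all sufficiently large $n$.
\item[(c)] If the model is not Gaussian on $\R^k$, then the sample Fr\'echet mean is improvable, and so inadmissible, for all sufficiently large $n$.
\end{enumerate}
\end{theorem}

The proof is in the Appendix. The Gaussian case of (a) is standard, and the von Mises--Fisher and hyperboloid cases are due to \cite{MH}.

\subsection{Applications}

\subsubsection{Axial Data and Planar Shapes}
Represent points of a real or complex projective space by unit vectors. In the Watson model the MLE is the leading eigenvector of $\sum_ix_ix_i^*$. For planar shapes this is the full Procrustes mean \cite{MJ}. The posterior is a Bingham distribution, which is in general not radial. Nevertheless, Theorem \ref{ThmMain}(a) shows that this eigenvector is the MRE under the intrinsic squared distance loss. It does not depend on $\kappa$, so it is also uniformly best among equivariant estimators when $\kappa$ is unknown.

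\subsubsection{Positive Definite Matrices, Grassmannians and Tori}
The list in Theorem \ref{ThmClass} omits the $p\times p$ positive definite matrices with the affine invariant metric for $p\ge2$, Grassmannians of rank at least two, and flat tori of dimension at least two. None of these spaces carries a non-uniform radial exponential family. In every regular radial model on them, both the MLE and the sample Fr\'echet mean are inadmissible in large samples. The same is true of the Riemannian Gaussian model on every space $\X$ other than $\R^k$, including the sphere.

\subsubsection{Damek--Ricci Spaces}
On any Damek--Ricci space, $p(x|\mu)\propto\exp(-\kappa\cosh d(x,\mu))$ is an exponential family with Fr\'echet mean $\mu$. By \eqref{DRdist}, its sufficient statistics are polynomials in $X$, $Z$ and $e^{\pm\rho/2}$. This extends the von Mises--Fisher construction to spaces that are not symmetric. On those spaces the MLE is improvable in large samples, so the converse of Theorem \ref{ThmExp} fails.

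\section{Discussion}

Among regular radial models, the agreement of the MLE and the MRE observed in \cite{MH} is confined to five families. In every other such model, computing the MRE lowers the risk once the sample is large enough. Our arguments do not give the size of this reduction or the sample size at which it begins. They also do not address the adaptive estimator proposed in \cite{MH} for non-transitive models.

Both geometric hypotheses of Theorem \ref{ThmClass} are needed. On the line, every even exponential polynomial gives a kernel of finite rank. For homogeneity, let $(\mathbb H^2,g_0)$ be the hyperbolic plane with distance $d_0$, and give $\R\times\mathbb H^2$ the complete metric $ds^2+4\cosh^2(s)g_0$. Its scalar curvature is not constant, but
\[
\cosh d\big((s,x),(s',x')\big)=\cosh s\cosh s'\cosh\big(2d_0(x,x')\big)-\sinh s\sinh s'
\]
has finite rank. In the compact case, homogeneity is used only to identify a Blaschke manifold. A recent preprint \cite{OpenAI} gives a proof of the Blaschke conjecture, which would remove the hypothesis there. None of our theorems depends on it. We leave open the classification of the noncompact inhomogeneous examples.

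\section{Appendix}

\subsection{Proof of Theorem \ref{ThmClass}}

Suppose that $K(x,y)=f(d(x,y))$ has finite rank, and let $V$ be the span of all the functions $K(x,\cdot)$. An \textit{exponential polynomial} is a finite linear combination of functions $t^je^{\lambda t}$. The numbers $\lambda\in\C$ that occur are its frequencies.

\begin{lemma}\label{LemBasic}
The function $f$ is the restriction of an even exponential polynomial, and $K$ is smooth. Either $\X$ is a Blaschke manifold or it has no cut points.
\end{lemma}
\begin{proof}
Put $F(t)=f(|t|)$, and take a minimizing geodesic of length $L$. The functions $F(\cdot-s)$, $0<s<L$, span a finite dimensional space of functions on $(0,L)$. This space is also spanned by the convolutions $F*\eta$ with $\eta\in C_c^\infty(0,L)$. It therefore consists of smooth functions and is closed under differentiation. Hence $F$ solves a linear differential equation with constant coefficients on $(-L,L)$. As $L<\diam\X$ is arbitrary, the first claim follows.

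For any $y$, the functions $K(x,\cdot)$ with $x$ in the dense set $\X\setminus\mathrm{Cut}(y)$ span $V$ and are smooth near $y$. So $V$ consists of smooth functions, and $K\in V\otimes V$ is smooth.

Suppose that two minimizing geodesics of length $r$ run from $x$ to $y$, with final velocities $v_1\ne v_2$. The gradient of $K(x,\cdot)$ at $y$ equals both $f'(r)v_1$ and $f'(r)v_2$, so $f'(r)=0$. By density, every finite cut distance is a zero of $f'$. A continuous function on the connected unit tangent bundle that takes countably many values is constant.
\end{proof}

In Lemmas \ref{LemSolv}--\ref{LemDR} we assume that $\X$ has no cut points. It is then diffeomorphic to $\R^k$, and all its geodesics minimize. Recall that a curve $\gamma$ in a Lie group with a left invariant metric is a geodesic if and only if $u=\gamma^{-1}\gamma'$ satisfies
\begin{equation}\label{euler}
\langle u',Y\rangle=\langle u,[u,Y]\rangle\quad\text{for all $Y$ in the Lie algebra.}
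\end{equation}
In particular, if $u$ is orthogonal to an ideal at one time, then it is so at all times.

\begin{lemma}\label{LemSolv}
Either $\X$ is Euclidean, or after rescaling it is a simply connected solvable group $S$ with a left invariant metric of the following kind. Its Lie algebra is $\fs=\R H\oplus\fn$, where $\fn=[\fs,\fs]$ and $H\perp\fn$ is a unit vector. The eigenvalues of $D=\mathrm{ad}(H)|_\fn$ have real parts in $(0,1]$, and the largest real part is $1$.
\end{lemma}
\begin{proof}
The identity component $G_0$ of the isometry group acts faithfully on $V$. Otherwise $K(x,\cdot)=K(x',\cdot)$ for some $x\ne x'$. But the gradients of these functions differ at any $y$ off the geodesic through $x$ and $x'$ with $f'(d(x,y))\ne0$.

A connected linear Lie group is the semidirect product of a simply connected solvable normal subgroup and a linearly reductive group \cite[Chapter XVIII]{Hochschild}. With the Iwasawa decomposition, this gives $G_0=SC$, where $S$ is simply connected and solvable, $C$ is maximal compact, and $S\cap C$ is trivial. Since $\X$ is contractible, its isotropy groups are maximal compact. So $S$ acts simply transitively, and we identify $\X$ with $S$ and $o$ with the identity $e$.

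Let $\alpha\ge0$ be the largest real part of a frequency of $f$, so that $\limsup_{t\to\infty} t^{-1}\log|f(t)|=\alpha$. The matrix entries of $g$ on $V$ are linear combinations of the numbers $K(x_i,gx_j)$, for finitely many fixed points $x_i$. Conversely, $K(e,g)$ is a matrix coefficient. Hence for each $\epsilon>0$,
\[
c\,|f(d(e,g))|\le\|g\|\le C_\epsilon e^{(\alpha+\epsilon)d(e,g)}.
\]
Consequently, if $\exp(tY)$ is a geodesic, then
\begin{equation}\label{spectral}
\max\{\Re\lambda:\lambda\text{ is an eigenvalue of $Y$ on }V\}=\alpha|Y|.
\end{equation}

Suppose that $\alpha=0$. Then every $g\in S$ has all its eigenvalues on $V$ of modulus one, and by faithfulness so does $\Ad(g)$. On a minimal nonzero ideal of $\fs$, which has dimension one or two, $S$ therefore acts through a character $e^{i\beta(g)}$ with $\beta:S\to\R$ a homomorphism. A nonzero element of this ideal generates a Killing field $Z$ with $|Z|^2=a+b\cos(2\beta+\beta_0)$ and $b\ge0$. The orbit of $Z$ through a maximum point of $|Z|^2$ is a geodesic, along which $\mathrm{Ric}(Z,Z)$ is constant. This constant is nonpositive, since there are no conjugate points. At the maximum point, Bochner's formula gives
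\[
-2b|d\beta|^2=\tfrac12\Delta|Z|^2=|\nabla Z|^2-\mathrm{Ric}(Z,Z)\ge|\nabla Z|^2.
\]
Thus $|Z|$ is constant, every point is a maximum point, and $Z$ is parallel. Now write the de Rham decomposition as $\X=\R^j\times\X'$, where $\X'$ has no Euclidean factor. If $\X'$ were nontrivial, the same argument would give it a parallel field. So $\X$ is Euclidean.

Suppose that $\alpha>0$. By \eqref{euler}, equation \eqref{spectral} holds for every $Y\perp\fn$. By Lie's theorem its left side is a maximum of finitely many linear functions of $Y$. Its right side is a Euclidean norm, so $\fn^\perp$ is a line $\R H$. Let $X\in\fn$ be nonzero and orthogonal to $[\fn,\fn]$. If $\langle DX,X\rangle=0$, then $\exp(tX)$ is a geodesic. This contradicts \eqref{spectral}, because $\fn$ acts nilpotently on $V$. So the map induced by $D$ on $\fn/[\fn,\fn]$ has a definite symmetric part. For a suitable sign of $H$, its eigenvalues have positive real parts. The eigenvalues of $D$ on the nilpotent algebra $\fn$ are sums of these, and rescaling completes the proof.
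\end{proof}

From now on $\X=S$ is as in Lemma \ref{LemSolv}. Along a unit speed geodesic $\gamma$, let $A(s,t)$ map $J'(s)$ to $J(t)$, for normal Jacobi fields $J$ with $J(s)=0$. Let $\theta_\gamma(s,t)$ be its determinant in a parallel orthonormal frame. For $s<t$, the gradient of $K(x,y)$ in $x$ at $(\gamma(s),\gamma(t))$ is $-f'(t-s)\gamma'(s)$. Differentiating in $y$ shows that $-\nabla_x\nabla_yK$ has the diagonal blocks $f''(t-s)$ and $f'(t-s)A(s,t)^{-1}$, and no off-diagonal blocks. Let $\Lambda(x,y)$ be the determinant of $-\nabla_x\nabla_yK$ in a left invariant orthonormal frame. Then
\begin{equation}\label{key}
\theta_\gamma(s,t)\,\Lambda(\gamma(s),\gamma(t))=\omega(t-s),\qquad \omega=f''\cdot(f')^{k-1}\not\equiv0.
\end{equation}

Let $S_\C$ be the simply connected complex group with Lie algebra $\fs_\C$, and extend the metric to it bilinearly. The function $\Lambda(x,y)$ is a polynomial in the matrix entries of $x^{-1}y$ on $V$, so it is holomorphic on all of $S_\C\times S_\C$. Wherever a geodesic can be continued analytically in $S_\C$, so can its parallel frames and Jacobi fields, and \eqref{key} persists. Continuing all geodesics to a strip is the Grauert tube construction of \cite{GS,LS}. A related domain for Damek--Ricci spaces is studied in \cite{CK}.

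Let $\rho:S_\C\to\C$ be the homomorphism with differential $\langle H,\cdot\rangle$. Each element of $S_\C$ is uniquely $g\exp(iX)\exp(ivH)$ with $g\in S$, $X\in\fn$ and $v\in\R$. So $(X,v)$ are global coordinates on $S\backslash S_\C\cong\R^k$, and $v=\Im\rho$. The same holds for the quotient of $S$ by any connected normal subgroup contained in $\exp\fn$.

\begin{lemma}\label{LemTube}
Every real unit speed geodesic $\gamma$ extends holomorphically to $|\Im t|<\pi/2$, and $\theta_\gamma(-iv,iv)\neq0$ for $0<v<\pi/2$.
\end{lemma}
\begin{proof}
In this proof, geodesics are real and have unit speed. Let $\tau\in(0,\infty]$ be the largest number such that all of them extend to $|\Im t|<\tau$.

\textit{Step 1: $\theta_\gamma(-iv,iv)\ne0$ for $0<v<\tau$.}
Define $\mathcal E(v\gamma'(0))=\gamma(iv)$. This is a smooth $S$-equivariant map from the tangent vectors of length less than $\tau$ into $S_\C$, and it is a local diffeomorphism along the zero section. For $v>0$, tangent vectors to $TS$ at $v\gamma'(0)$ correspond to real Jacobi fields $J$, and $d\mathcal E$ sends $J$ to $J(iv)$. The tangential fields are mapped isomorphically onto $\C\gamma'(iv)$. A real normal field that vanishes at $iv$ also vanishes at $-iv$. Conversely, the space of complex normal fields that vanish at both times is closed under conjugation. So $d\mathcal E$ is singular exactly when $\theta_\gamma(-iv,iv)=0$. Its kernel consists of normal fields, and these are tangent to the sphere bundle of radius $v$. Since $S$ acts freely on both sides, $\mathcal E$ descends to a map
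\[
\Psi:\{w\in\fs:|w|<\tau\}\longrightarrow S\backslash S_\C\cong\R^k
\]
with the corresponding properties.

By \eqref{key}, $\theta_\gamma(-iv,iv)=0$ requires $\omega(2iv)=0$. If the claim fails, there is therefore a smallest $v_1\in(0,\tau)$ at which it fails for some $\gamma$. On a small disc about $iv_1$, none of the holomorphic functions $t\mapsto\theta_\gamma(-t,t)$ can vanish except at $iv_1$. By Hurwitz's theorem, the set of initial directions for which it does vanish there is open. This set is also closed, so it is the whole unit sphere. Thus $\Psi$ has a nonvanishing Jacobian on the ball $|w|<v_1$, and its restriction to the boundary sphere has rank at most $k-2$ everywhere. Stokes' theorem gives the contradiction
\[
0\ne\int_{|w|\le v_1}\Psi^*(dx_1\wedge\dots\wedge dx_k)=\int_{|w|=v_1}\Psi^*(x_1\,dx_2\wedge\dots\wedge dx_k)=0.
\]

\textit{Step 2: a maximum principle.}
Let $\fq\subset\fn$ be an ideal of $\fs$, and put $S'=S/\exp\fq$. Let $F$ be a coordinate function on $S'\backslash S'_\C$, or its negative, regarded as a function on $S_\C$. For $0<v<\tau$, we claim that the maximum of $F(\gamma(iv))$ over all geodesics is attained at one that is orthogonal to $\fq$.

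The maximum exists by $S$-invariance and compactness. At a maximizer, write $dF=\Re L$, where $L$ is a nonzero complex linear functional that vanishes on $\fq_\C$. Then $\Re L(J(iv))=0$ for every real normal Jacobi field $J$. By Step 1 the vectors $J(iv)$ fill the complex hyperplane $\gamma'(iv)^\perp$. So $L$ is a nonzero multiple of $\langle\gamma'(iv),\cdot\rangle$, and the claim follows.

The geodesics orthogonal to $\fn$ are $g\exp(\pm tH)$. Taking $\fq=\fn$ therefore gives
\begin{equation}\label{imrho}
|\Im\rho(\gamma(t))|\le|\Im t|\qquad\text{for }|\Im t|<\tau.
\end{equation}

\textit{Step 3: a derivative bound.}
Let $\fq_0=\fn$ and $\fq_{l+1}=[\fn,\fq_l]$. With $S'$ as above, let $\Omega\subset S'_\C$ be the preimage of a compact subset of $S'\backslash S'_\C$. We claim that holomorphic maps $z$ from a disc $|t|<\epsilon$ into $\Omega$ satisfy $|z^{-1}z'(0)|\le C/\epsilon$, where $|\cdot|$ is the Hermitian norm.

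The group $S'$ acts cocompactly on $\Omega$ and preserves the left invariant Hermitian metric. If the bound failed, Brody's reparametrization lemma \cite{Brody} would therefore give a nonconstant entire curve $z$ in $\Omega$. On this curve $\Im\rho$ is bounded, so $\rho$ is constant. After a real translation, $z(t)=b\exp(X(t))\exp(ivH)$, where $b\in\exp\fn_\C$ is fixed and $X$ is entire with $X(0)=0$; here we work modulo $\fq$. Suppose that $X$ takes values in $(\fq_l)_\C$. Modulo $\fq_{l+1}$ it is central, so the coordinates of $z(t)$ differ from those of $z(0)$ by $\Im X(t)$. By Liouville's theorem, $X$ takes values in $(\fq_{l+1})_\C$. By induction $X=0$, a contradiction.

\textit{Step 4: $\tau\ge\pi/2$.}
Suppose that $\beta=2\tau/\pi<1$, and fix $\beta<\sigma'<\sigma<1$. We show by induction on $j$ that the geodesics orthogonal to $\fq_j$ extend to a common strip wider than $|\Im t|<\tau$. When $\fq_j=0$, this contradicts the definition of $\tau$. The case $j=0$ is clear.

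Assume the statement for $j$, and let $S'=S/\exp\fq_j$. By Step 2, all geodesics map the strip $|\Im t|<\tau$ into one compact subset of $S'\backslash S'_\C$. Let $\gamma$ be orthogonal to $\fq_{j+1}$, and write $\rho(t)=\rho(\gamma(t))$. Decompose $u=\gamma^{-1}\gamma'$ as $\rho'H+u_0+\dots+u_j$, where $u_l$ lies in the complexified orthogonal complement of $\fq_{l+1}$ in $\fq_l$. All bounds below are at $t=iv$, $0\le v<\tau$, and are uniform in $\gamma$. By Step 3, the components $\rho',u_0,\dots,u_{j-1}$ are $O((\tau-v)^{-1})$. Equation \eqref{euler} gives
\begin{equation}\label{triangular}
u_l'=\rho'D_l^\intercal u_l+O\Big(|u|\sum_{m>l}|u_m|\Big),
\end{equation}
where $D_l$ is the map induced by $D$ on $\fq_l/\fq_{l+1}$.

By \eqref{imrho}, $\rho$ maps the strip into itself. The Schwarz--Pick lemma then gives
\[
|\rho'(iv)|\le\frac{1}{\cos(\pi v/2\tau)}\le\frac{\beta}{\tau-v}+C.
\]
Since $\Im\rho$ is bounded and the eigenvalues of $D_l$ have real parts in $(0,1]$, it follows that
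\[
\big\|e^{(\rho(iv)-\rho(iw))D_l^\intercal}\big\|\le C\Big(\frac{\tau-w}{\tau-v}\Big)^{\sigma'},\qquad 0\le w\le v<\tau.
\]
For $l=j$ the error term in \eqref{triangular} is absent. Hence $u_j=O((\tau-v)^{-\sigma})$, and so $u=O((\tau-v)^{-1})$. If $u_m=O((\tau-v)^{-\sigma})$ for all $m>l$, then variation of constants in \eqref{triangular} gives
\[
|u_l(iv)|\le C(\tau-v)^{-\sigma'}\Big(1+\int_0^v(\tau-w)^{\sigma'-1-\sigma}dw\Big)\le C(\tau-v)^{-\sigma}.
\]
This bound therefore holds for every $l$. It holds for $\rho'$ as well, because $\langle u,u\rangle=1$.

Equation \eqref{euler} is quadratic, so a solution with $|u(t_0)|\le M$ extends to a disc of radius $c/M$ about $t_0$. Our family of geodesics is invariant under real shifts of time. So $u$ extends to the discs of radius $c'(\tau-v)^\sigma$ centered on the lines $\Im t=\pm v$. For $v$ close to $\tau$ this radius exceeds $2(\tau-v)$. Thus $u$, and with it $\gamma$, extends to a wider strip.
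\end{proof}

We apply Lemma \ref{LemTube} to the geodesic $\exp(tH)$, and write $\theta_H$ for its determinant. In the coordinates $b\exp(\rho H)$, $b\in\exp\fn$, the metric is
\begin{equation}\label{metric}
d\rho^2+|e^{-\rho D}b^{-1}db|^2.
\end{equation}
By conservation of momentum, the normal Jacobi fields along $\exp(tH)$ are $e^{-tD}X(t)$ in the left invariant frame, where $X'(t)=W(t)p$ for a constant vector $p$ and $W(t)=e^{tD}e^{tD^\intercal}$. Therefore
\begin{equation}\label{vertical}
\theta_H(s,t)=e^{-(s+t)\tr D}\det\int_s^tW(r)\,dr.
\end{equation}

\begin{lemma}\label{LemTop}
There is an orthogonal $D$-invariant decomposition $\fn=\fv\oplus\fz$ with $\fz\neq0$ central. On $\fz$ we have $D+D^\intercal=2I$, and on $\fv$ the eigenvalues of $D$ have real parts in $(0,1)$.
\end{lemma}
\begin{proof}
The matrix $Q_v=\int_{-v}^vW(ir)\,dr$ is real and symmetric, and it is positive definite for small $v>0$. By Lemma \ref{LemTube} and \eqref{vertical} it is nonsingular for $0<v<\pi/2$. So $Q=Q_{\pi/2}$ is positive semidefinite. Let $p\in\fn_\C$ satisfy $D^\intercal p=\lambda p$ with $\Re\lambda=1$. Then
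\[
\bar p^{\,\intercal}Qp=|p|^2\int_{-\pi/2}^{\pi/2}e^{2ir}dr=0,
\]
so $Qp=0$. On the other hand $Qp=h(D)p$, where $h(\nu)=2\sin(\pi(\lambda+\nu)/2)/(\lambda+\nu)$. The only zero of $h$ with $0<\Re\nu\le1$ is the simple zero $\bar\lambda$. Hence $Dp=\bar\lambda p$.

These vectors $p$ span the complexification of a subspace $\fz$ that is invariant under $D$ and $D^\intercal$, and on which $D+D^\intercal=2I$. Its orthogonal complement $\fv$ is invariant under both maps and contains no eigenvector of $D^\intercal$ with $\Re\lambda=1$. Finally, $\fz$ is central because eigenvalues of a derivation add under brackets.
\end{proof}

By \eqref{euler} and \eqref{metric}, the subgroup with Lie algebra $\R H\oplus\fz$ is a totally geodesic real hyperbolic space of curvature $-1$. The idea of studying volume densities along such a subspace is due to Heber \cite{Heber}.

\begin{lemma}\label{LemPlane}
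For every unit speed geodesic $\gamma$ with initial velocity in $\R H\oplus\fz$, we have $\theta_\gamma(0,t)=\theta_H(0,t)$. This function has period $2\pi i$. Moreover, $f(r)$ is a polynomial in $\cosh r$.
\end{lemma}
\begin{proof}
Fix a unit vector $Z\in\fz$. The points $\exp(zZ)\exp(\rho H)$ form a totally geodesic hyperbolic plane. On it, the hyperbolic cosine of the distance from $e$ is
\[
c(\rho,z)=\cosh\rho+\tfrac12z^2e^{-\rho}.
\]
Since $Z$ acts nilpotently on $V$, the restrictions of $K(e,\cdot)$ and $\Lambda(e,\cdot)$ to the plane are polynomials in $z$ whose coefficients are exponential polynomials in $\rho$. Setting $\rho=0$ shows that $f(r)$ is a polynomial in $\cosh r$. Hence $\omega(t)=\sinh^{k-1}(t)P_1(\cosh t)$ for a nonzero polynomial $P_1$. Write $\Lambda(\rho,z)$ for the restriction of $\Lambda(e,\cdot)$. It is an entire function on $\C^2$, and we now locate its zeros.

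The geodesics of the plane that start at $e$ are
\[
e^{-\rho}=\cosh t-a\sinh t,\qquad z=b\,e^\rho\sinh t,\qquad a^2+b^2=1.
\]
By analytic continuation, \eqref{key} with $s=0$ also holds for complex $(a,b)$. It holds along any path in $t$ that starts at $0$ and avoids the zeros of $\cosh t-a\sinh t$. Let $(\rho,z)\in\C^2$ satisfy $z\ne0$ and $c\ne\pm1$. Choose $t_0$ with $\cosh t_0=c$, and put
\[
a=\frac{c-e^{-\rho}}{\sinh t_0},\qquad b=\frac{ze^{-\rho}}{\sinh t_0}.
\]
Then $a^2+b^2=1$ and $a\ne\pm1$, so $\cosh t-a\sinh t$ has simple zeros. By winding around one of them, we find a path from $0$ to $t_0$ along which the geodesic arrives at $(\rho,z)$, with the prescribed branch of $\rho$. Equation \eqref{key} shows that $\Lambda(\rho,z)\ne0$ unless $P_1(c)=0$. Along $\exp(tH)$, it also shows that $\Lambda(\rho,0)\not\equiv0$. So the zero set of $\Lambda$ is a union of irreducible components of finitely many level sets of $c$.

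The level set $c=c_0$ has the equation $z^2+e^{2\rho}-2c_0e^\rho+1=0$. If $c_0\ne\pm1$, it is a smooth double cover of the $\rho$-plane with branch points, so it is irreducible. If $c_0=\pm1$, it has the two components $z=i(e^\rho-c_0)$ and $z=-i(e^\rho-c_0)$. They are exchanged by complex conjugation, so $\Lambda$, which is real on $\R^2$, vanishes on both to the same order. It follows that $\Lambda=P_2(c)\,U$, where $P_2$ is a polynomial and $U$ is entire without zeros.

For fixed $\rho$, the function $U$ is rational in $z$, hence constant. Comparing leading coefficients in $z$ shows that $U$ is an exponential polynomial in $\rho$. Having no zeros, it equals $Ce^{\lambda\rho}$. Now $\Lambda(\rho,0)=\omega(\rho)/\theta_H(0,\rho)$ is even, because both $\omega$ and $\theta_H(0,\cdot)$ have the parity of $k-1$. So $\lambda=0$. For every geodesic of the plane that starts at $e$, including $\exp(tH)$, we conclude that $\theta_\gamma(0,t)=\omega(t)/(CP_2(\cosh t))$.
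\end{proof}

\begin{lemma}\label{LemDR}
$S$ is isometric to a Damek--Ricci space.
\end{lemma}
\begin{proof}
We may assume that $m=\dim\fv>0$. In \eqref{vertical}, the subspace $\fz$ contributes the factor $\sinh^{\dim\fz}(t)$ to $\theta_H(0,t)$. The factor contributed by $\fv$ is therefore an exponential polynomial of period $2\pi i$, that is, a Laurent polynomial in $e^t$. Working on $\fv$, put $\Gamma=\int_{-\infty}^0W(r)dr$ and $E=\Gamma^{-1/2}D\Gamma^{1/2}$. Since $\int_0^tW=e^{tD}\Gamma e^{tD^\intercal}-\Gamma$, this factor is a constant multiple of $e^{-t\tr E}q(t)$, where
\[
q(t)=\det\big(I-e^{tE}e^{tE^\intercal}\big)=1-\|e^{tE}\|_F^2+\sum_{j\ge2}(-1)^j\big\|{\textstyle\bigwedge^j}e^{tE}\big\|_F^2.
\]
As $q(t)\to1$ when $t\to-\infty$, the function $q$ is a polynomial in $e^t$.

Let $\lambda_0\in(0,1)$ be the smallest real part of an eigenvalue of $E$. As $t\to-\infty$,
\[
1-q(t)\sim\|e^{tE}\|_F^2=e^{(2\lambda_0+o(1))t}.
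\]
So $2\lambda_0$ is an integer, and $\lambda_0=1/2$. The frequencies of the terms with $j\geq2$ then have real parts at least $2$, while those of $\|e^{tE}\|_F^2$ have real parts in $[1,2)$. Hence $\|e^{tE}\|_F^2=me^t$. The arithmetic-geometric mean inequality gives $e^{2t\tr E}\le e^{mt}$ for all real $t$. Equality must hold, so $e^{tE}e^{tE^\intercal}=e^tI$. Thus $\int_0^tW=(e^t-1)\Gamma$. Differentiating twice at $0$ gives $\Gamma=I$ and $D+D^\intercal=I$ on $\fv$.

It follows that $[\fv,\fv]\subset\fz$. Also, the metric \eqref{metric} is unchanged if $D$ is replaced by its symmetric part, which is $\frac12I$ on $\fv$ and $I$ on $\fz$. It remains to show that $J_Z^2=-I$ for unit vectors $Z\in\fz$.

Let $\mathcal R_u$ be the Jacobi operator of a unit vector $u$. Along a geodesic, the Jacobi equation gives the expansion
\[
\log\frac{\theta_\gamma(0,t)}{t^{k-1}}=-\frac{\tr\mathcal R}{6}t^2-\frac{\tr\mathcal R'}{12}t^3-\Big(\frac{\tr\mathcal R''}{40}+\frac{\tr\mathcal R^2}{180}\Big)t^4+O(t^5).
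\]
By Lemma \ref{LemPlane}, $\tr\mathcal R_u$ is the same for all unit $u\in\R H\oplus\fz$. It is thus constant along the corresponding geodesics, and so $\tr\mathcal R_u^2$ is also the same for all such $u$. Both $\mathcal R_H$ and $\mathcal R_Z$ equal $-I$ on their normal directions within $\R H\oplus\fz$. On $\fv$, the Gauss equation for the level sets of $\rho$ and the form of \eqref{metric} give
\[
\mathcal R_Z=-\tfrac12I-\tfrac14J_Z^2,\qquad\mathcal R_H=-\tfrac14I.
\]
Equality of the two traces yields $\tr\big((\mathcal R_Z|_\fv+\tfrac14I)^2\big)=0$. Hence $J_Z^2=-I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmClass}]
Suppose that $K$ has finite rank. If $\X$ is a Blaschke manifold, then it is a sphere or a projective space. Along a closed geodesic, $K$ is an even periodic function of $t-s$ whose translates span a finite dimensional space. It is therefore an even trigonometric polynomial, which gives (ii) or (iii). If $\X=\R^k$, then $V$ is finite dimensional and translation invariant, so it consists of exponential polynomials. Their frequencies form a finite rotation invariant subset of $\C^k$, which must be $\{0\}$ since $k\ge2$. This gives (i). In all other cases, Lemmas \ref{LemBasic}--\ref{LemDR} give (iv).

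For the converse, note that a polynomial in a kernel of finite rank has finite rank. The kernel $|x-y|^2$ has finite rank. So do $\cos d$ on a sphere and $\cos2d$ on a projective space, since each is an affine function of the reproducing kernel of the first eigenspace of the Laplacian. On a Damek--Ricci space, the coordinates $X$, $Z$ and $e^{\pm\rho/2}$ of $x^{-1}y$ are polynomials in those of $x$ and $y$. So $\cosh d$ has finite rank by \eqref{DRdist}.
\end{proof}

\subsection{Proof of Theorem \ref{ThmMain}}

\begin{proof}[Proof of (a)]
The isometry group is unimodular, so the posterior density is proportional to $e^{-\ell}$, where $\ell=\sum_iK(x_i,\cdot)$. Along every unit speed geodesic,
\begin{equation}\label{planar}
\ell(\gamma(t))=a_0+a_1c(t)+a_2s(t),
\end{equation}
where $(c,s)$ is $(t^2,t)$, $(\cos t,\sin t)$, $(\cos2t,\sin2t)$, $(\cosh t,\sinh t)$ or $(\cosh2t,\sinh2t)$ in the five cases. In constant curvature this is the law of cosines. Otherwise, for each $x_i$ we pass to a complex projective or hyperbolic plane containing $x_i$ and $\gamma$. There $\cos d$, or $\cosh d$, is the modulus of a Hermitian product, which gives \eqref{planar}.

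It follows that for a unit vector $\xi$ at $y$ and $0<r<\diam\X$, the difference $\ell(\exp_y r\xi)-\ell(\exp_y(-r\xi))$ is a positive multiple of $\langle\nabla\ell(y),\xi\rangle$. The volume density in polar coordinates depends only on $r$. Pairing $\xi$ with $-\xi$ in the integral for $\nabla B_x(y)$ therefore gives
\begin{equation}\label{lyap}
\langle\nabla B_x(y),\nabla\ell(y)\rangle>0\quad\text{whenever }\nabla\ell(y)\neq0.
\end{equation}

Let $y$ minimize $B_x$. By \eqref{lyap}, it is a critical point of $\ell$. Suppose that $\ell(y')<\ell(y)$ for some $y'$. Along a minimizing geodesic from $y$ to $y'$ we have $a_2=0$ in \eqref{planar}, and so $\ell$ has a negative second derivative at $y$. By the unstable manifold theorem, some nonconstant trajectory of $-\nabla\ell$ tends to $y$ as time tends to $-\infty$. By \eqref{lyap}, $B_x$ decreases strictly along it, which is a contradiction. So $y$ minimizes $\ell$.

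If $y'$ is another minimizer of $\ell$, then \eqref{planar} shows that $\ell$ is constant on a minimizing geodesic from $y$ to $y'$. The midpoint is then a minimizer, and hence a critical point. By \eqref{planar}, the geodesic symmetry at the midpoint preserves $\ell$. It exchanges $y$ and $y'$, so $B_x(y')=B_x(y)$.
\end{proof}

\begin{proof}[Proof of (b)]
We assume that $(C_n)$ holds for infinitely many $n$, and show that the model is classical.

\textit{Step 1: the cut locus.}
Suppose that distinct minimizing geodesics $\gamma_1,\gamma_2$ of length $r$ join $o$ to $y$. We claim that $\phi'(r)=0$. Assume instead that $\phi'(r)>0$. Take the sample consisting of $n-1$ copies of $o$ and the point $\gamma_j(r')$, where $r'<r$. By the triangle inequality, all maximizers of its likelihood lie on $\gamma_j$. Apply $(C_n)$ and let $r'\uparrow r$. For the sample $x=(o,\dots,o,y)$ we obtain critical points $\gamma_1(t_1)$ and $\gamma_2(t_2)$ of $B_x$, where each $t_j$ minimizes $(n-1)\phi(t)+\phi(r-t)$ on $[0,r]$. Thus $t_j\sim\phi'(r)/(n\phi''(0))$. The two critical points tend to $o$ and are at distance at least $c/n$ from each other, for some $c>0$.

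Fix a small ball about $o$. For large $n$, the contribution of this ball to the integral $B_x$ has Hessian at least $I$ on the ball. The rest of the integral has an exponentially small gradient there. Any two critical points in the ball are therefore exponentially close, and this contradiction proves the claim.

\textit{Step 2: $\X$ is two-point homogeneous.}
Since $\phi'>0$ on $(0,\diam\X)$, Step 1 shows that every finite cut distance equals $\diam\X$. If $\X$ is compact, it is a Blaschke manifold, and hence a sphere or a projective space. If $\X$ is noncompact, it has no cut points and the model is smooth. By the proof of Theorem \ref{ThmExp}, the kernel $K$ has finite rank. By Theorem \ref{ThmClass}, $\X$ is then Euclidean or a Damek--Ricci space. The function $K(o,\cdot)$ is even in normal coordinates, so Lemma \ref{LemLaplace} gives $\nabla\chi(o)=0$. By homogeneity $\chi$ is constant, and the isometry group is unimodular. This excludes the non-symmetric Damek--Ricci spaces.

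\textit{Step 3: the function $\phi$.}
Let $V$ and $V_0$ be as in Section \ref{SecLocation}. The geodesic symmetry at $o$ preserves $V_0$. The odd part of any $u\in V_0$ has Hessian zero and the same third derivative as $u$. By Lemma \ref{LemJet}, $\nabla^3u=0$ for all $u\in V_0$. So on $V$, the third derivative at $o$ is a linear function of the gradient at $o$.

Take a totally geodesic surface of constant curvature through $o$, and a unit speed geodesic $\gamma$ in it with $\gamma(0)=o$. Put $c=r^2$, $\cos\lambda r$ or $\cosh\lambda r$, according as the curvature is $0$, $\lambda^2$ or $-\lambda^2$. Write $\phi(r)=F(c)$ for $0<r<\diam\X$. Let $x$ lie in the surface at such a distance from $o$, in a direction at angle $\vartheta$ to $\gamma$. Put $u(t)=K(x,\gamma(t))=F(c(t))$, where $c(t)$ is the value of $c$ at $d(x,\gamma(t))$. The law of cosines gives $c''=2$ or $c''=\mp\lambda^2c$. Hence, respectively,
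\[
u'''=F'''\cdot(c')^3+6F''c'\qquad\text{or}\qquad u'''=F'''\cdot(c')^3\mp\lambda^2(3cF''+F')c'.
\]
At $t=0$ this is linear in the gradient of $K(x,\cdot)$ and even in $\vartheta$. So it equals $CF'c'$, with $C$ independent of $x$. Since $c'(0)$ is a nonzero multiple of $\cos\vartheta$, we get $F'''=0$. We also get that $F''/F'$ is constant in the flat case, and that $cF''/F'$ is constant in the curved case. Hence $F$ is affine in $c$, or the curvature is nonzero and $F$ is affine in $c^2$.

On $\R^k$ this gives the Gaussian model. On a sphere, $\phi$ is affine in $\cos r$ or $\cos2r$, and the latter is not monotone. On a real projective space the same two options arise, and Step 1 at $r=\pi/2$ excludes $\cos r$. On a real hyperbolic space, both $\cosh r$ and $\cosh2r$ are classical. On the remaining spaces the conclusion holds with both $\lambda=1$ and $\lambda=2$, which leaves only $\cos2r$ or $\cosh2r$. In each case the sign of $\kappa$ is fixed by monotonicity.
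\end{proof}

\begin{proof}[Proof of (c)]
Suppose that the sample Fr\'echet mean fails to be improvable for infinitely many $n$. Fix $0<r<\diam\X$, and let $\gamma$ be a unit speed geodesic from $o$ that minimizes beyond $y=\gamma(r)$. For small $w>0$, the function $(1-w)K(o,\cdot)+wK(y,\cdot)$ has a unique minimizer $\gamma(t_w)$. It lies near $o$ and satisfies
\[
(1-w)\phi'(t_w)=w\phi'(r-t_w).
\]
Take a sample with $\lfloor wn\rfloor$ copies of $y$ and all other observations equal to $o$. As $n\to\infty$ its posterior concentrates at $\gamma(t_w)$, while its unique sample Fr\'echet mean tends to $\gamma(wr)$. Lemma \ref{LemCrit} forces $t_w=wr$. Dividing the displayed equation by $w$ and letting $w\to0$ gives $\phi'(r)=\phi''(0)r$. So $\phi$ is quadratic, and the sample Fr\'echet mean is the MLE. By (b) the model is classical, and the only classical model with quadratic $\phi$ is the Gaussian model on $\R^k$.
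\end{proof}

\begin{thebibliography}{99}

\bibitem{ADY} J.-P. Anker, E. Damek and C. Yacoub. Spherical analysis on harmonic $AN$ groups. \textit{Ann. Scuola Norm. Sup. Pisa}, 23:643--679, 1996.

\bibitem{BBJJ} O. Barndorff-Nielsen, P. Bl{\ae}sild, J. L. Jensen and B. J{\o}rgensen. Exponential transformation models. \textit{Proc. Roy. Soc. London A}, 379:41--65, 1982.

\bibitem{BTV} J. Berndt, F. Tricerri and L. Vanhecke. \textit{Generalized Heisenberg Groups and Damek--Ricci Harmonic Spaces}. Lecture Notes in Mathematics 1598, Springer, 1995.

\bibitem{Besse} A. L. Besse. \textit{Manifolds All of Whose Geodesics Are Closed}. Springer, 1978.

\bibitem{Bishop} R. L. Bishop. Decomposition of cut loci. \textit{Proc. Amer. Math. Soc.}, 65:133--136, 1977.

\bibitem{Brody} R. Brody. Compact manifolds and hyperbolicity. \textit{Trans. Amer. Math. Soc.}, 235:213--219, 1978.

\bibitem{CK} R. Camporesi and B. Kr\"otz. The complex crown for homogeneous harmonic spaces. arXiv:1004.4085, 2010.

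\bibitem{Chen} H. Chen. Riemannian radial distributions on Riemannian symmetric spaces: optimal rates of convergence for parameter estimation. arXiv:2405.07852, 2024.

\bibitem{Damek} E. Damek. The geometry of a semi-direct extension of a Heisenberg type nilpotent group. \textit{Colloq. Math.}, 53:255--268, 1987.

\bibitem{DR} E. Damek and F. Ricci. A class of nonsymmetric harmonic Riemannian spaces. \textit{Bull. Amer. Math. Soc.}, 27:139--142, 1992.

\bibitem{Dynkin} E. B. Dynkin. Necessary and sufficient statistics for a family of probability distributions. \textit{Uspekhi Mat. Nauk}, 6:68--90, 1951.

\bibitem{Ferguson} T. S. Ferguson. Location and scale parameters in exponential families of distributions. \textit{Ann. Math. Statist.}, 33:986--1001, 1962.

\bibitem{GL} M. Ghosh and R. Liu. Moment matching priors. \textit{Sankhy\=a A}, 73:185--201, 2011.

\bibitem{GS} V. Guillemin and M. Stenzel. Grauert tubes and the homogeneous Monge--Amp\`ere equation. \textit{J. Differential Geom.}, 34:561--570, 1991.

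\bibitem{Heber} J. Heber. On harmonic and asymptotically harmonic homogeneous spaces. \textit{Geom. Funct. Anal.}, 16:869--890, 2006.

\bibitem{Hochschild} G. Hochschild. \textit{The Structure of Lie Groups}. Holden-Day, 1965.

\bibitem{Jensen} J. L. Jensen. On the hyperboloid distribution. \textit{Scand. J. Statist.}, 8:193--206, 1981.

\bibitem{KLR} A. M. Kagan, Yu. V. Linnik and C. R. Rao. On a characterization of the normal law based on a property of the sample average. \textit{Sankhy\=a A}, 27:405--406, 1965.

\bibitem{LS} L. Lempert and R. Sz\H{o}ke. Global solutions of the homogeneous complex Monge--Amp\`ere equation and complex structures on the tangent bundle of Riemannian manifolds. \textit{Math. Ann.}, 290:689--712, 1991.

\bibitem{MJ} K. V. Mardia and P. E. Jupp. \textit{Directional Statistics}. Wiley, 2000.

\bibitem{MH} A. McCormack and P. Hoff. Equivariant estimation of Fr\'echet means. arXiv:2104.03397, 2021.

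\bibitem{OpenAI} OpenAI. The metric Blaschke theorem. Preprint, github.com/openai/math, September 2026.

\bibitem{Pennec} X. Pennec. Intrinsic statistics on Riemannian manifolds: basic tools for geometric measurements. \textit{J. Math. Imaging Vision}, 25:127--154, 2006.

\bibitem{Pitman} E. J. G. Pitman. The estimation of the location and scale parameters of a continuous population of any given form. \textit{Biometrika}, 30:391--421, 1939.

\bibitem{Sakamoto} K. Sakamoto. Helical immersions into a unit sphere. \textit{Math. Ann.}, 261:63--80, 1982.

\bibitem{TY} K. Tojo and T. Yoshino. A method to construct exponential families by representation theory. arXiv:1811.01394, 2018.

\end{thebibliography}

\end{document}
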